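\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,bm,fullpage}
\newcommand{\head}[1]{\medskip\textbf{#1}\hspace{0.5em}}
\newcounter{stat}[section]
\renewcommand{\thestat}{\thesection.\arabic{stat}}
\newcommand{\stat}[2]{\medskip\refstepcounter{stat}\label{#2}%
\textbf{\thestat. #1}\hspace{0.5em}}
\newcommand{\proof}{\textbf{\emph{Proof.}}\hspace{0.7em}}
\newcommand{\eproof}{\ $\blacksquare$}
\newcommand{\ai}{\operatorname{a-ind}}
\newcommand{\ti}{\operatorname{t-ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sco}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}

\title{A short proof of the index theorem for self-adjoint\\
Shapiro--Lopatinskii boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\head{Self-adjoint boundary problems.}
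Consider a formally self-adjoint elliptic operator $P$ of order one in a
Hermitian bundle $E$ over a compact manifold $X$. Restrict it to the sections
whose boundary values lie in a subbundle $N\subset E|\partial X$. If $N$ is
lagrangian and satisfies the Shapiro--Lopatinskii condition, the result is a
self-adjoint Fredholm operator $A$. A family of such problems with a compact
space of parameters $Z$ has an analytical index in $K^1(Z)$. Ivanov defined a
topological index in terms of $N$ and the symbol $\sigma$ of $P$, and proved
that
\[
\ai(P,N)=\ti(\sigma,N).
\]
This is the main theorem of \cite{I1}, Theorem 10.3 there. We give a short
proof of it in the same generality. The dimension is arbitrary, the operators
are the pseudo-differential ones of H\"ormander's class, the manifold may vary
with the parameter, and the equality includes torsion. See
Theorem~\ref{main}.

\head{Earlier work.}
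Prokhorova \cite{P} proved a family index theorem for differential operators
on surfaces, and Gorokhovsky and Lesch \cite{GL} computed the spectral flow of
certain families of Dirac operators. For Dirac-like differential problems
Ivanov later found a direct analytic argument \cite{I3}.

The only proof of the general theorem known to us is the original one. It glues
the given problem to a standard problem of index zero and obtains a
self-adjoint operator on the double of $X$. The standard problem is available
when $N$ extends to a bundle over $X$, and without this assumption the argument
gives the theorem only up to $2$-torsion. The torsion is removed by multiplying
with an operator of index one on an auxiliary manifold. This needs a theory of
products for symbols, for unbounded operators, and for H\"ormander's class
(\cite{I1}, Sections 4, 6 and 8). The proof below has no standard problems, no
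glueing of boundary problems, and no products of operators.

\head{The reflection in the boundary condition.}
Let $J$ be equal to $1$ on $N$ and to $-1$ on $N^\perp$, and let $\mu$ be an
extension of $J$ supported in a thin collar. The deformation which defines the
topological index makes $J$ anti-commute with the symbol at the boundary. Since
$\mu$ also preserves the boundary condition, one can arrange that it
anti-commutes, modulo compact operators, with $F=A(1+A^2)^{-1/2}$. Then
\[
F_s=(1-s\mu^2)\,F\,(1-s\mu^2)+s\mu,\qquad 0\leqslant s\leqslant1,
\]
is a path of self-adjoint Fredholm operators. Its end $F_1$ involves only the
interior part of $F$, and near the boundary it is the bundle map $J$. The loop
of Fredholm operators which defines the index of $F_1$ therefore extends by the
identity to the double of $X$, where the Atiyah--Singer theorem applies.

\head{The results used.}
The only index theorem used is the Atiyah--Singer theorem for families of
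closed manifolds \cite{AS4}. Besides elementary $K$-theory and the
pseudo-differential calculus, we need two standard facts from H\"ormander's
book \cite{H}. They are stated in Section~\ref{operators}. As in the original
proof, a general result of \cite{I2} identifies Ivanov's definition of the
analytical index with the classical one. No lemma of \cite{I1} is assumed.

\head{The sources of the ideas.}
The normal form of symbols and the topological index are Ivanov's.
Lemma~\ref{triples} shortens his deformation to the normal form, and
Lemmas~\ref{loop} and~\ref{sa} have counterparts in Sections 4 and 5 of
\cite{I1}. The passage from self-adjoint operators to loops is due to Atiyah,
Patodi and Singer \cite{AS,APS}. Reducing a boundary problem to an operator
which is a bundle map near the boundary is the classical strategy in the
non-self-adjoint case \cite{AB,BM,MSS}, and the extension to the double is the
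excision argument of \cite{AS1}. Lemma~\ref{compact} is the argument of Baaj
and Julg \cite{BJ}, and the continuity in Lemma~\ref{riesz} is known
\cite{L,C}. Bounded transforms of local boundary problems are studied as
$K$-homology cycles in \cite{BDT,EL}. Adding a grading to an odd operator is a
standard device, applied to boundary problems with a global grading in
\cite{GL} and \cite[Section 15]{I1}. What we add is the use of a grading
defined only near the boundary, by $N$ itself, to remove the boundary
condition.

\section{Symbols and the topological index}\label{symbols}

\head{Admissible triples.}
Let $\Sigma,\tau$ be self-adjoint operators in a finite-dimensional Hermitian
space $V$, with $\Sigma$ invertible, and let $\rho=\Sigma^{-1}\tau$. Denote by
$\LL_+(\rho)$ and $\LL_-(\rho)$ the spectral subspaces of $\rho$ for the open
upper and lower half-planes. For a subspace $N\subset V$, call the triple
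$(\Sigma,\tau,N)$ \emph{admissible} if
\[
\rho\ \text{has no real eigenvalues},\qquad \Sigma N=N^\perp,\qquad
V=N\oplus\LL_-(\rho).
\]
These are the ellipticity, the lagrangian property, and the
Shapiro--Lopatinskii condition. For fixed $\Sigma$ and $N$ they define an open
set of self-adjoint operators $\tau$.

Let $J$ be $1$ on $N$ and $-1$ on $N^\perp$. An admissible triple is
\emph{normalized} if $\Sigma^2=1$ and $\tau=i\Sigma J$. If $\Sigma^2=1$, then
$\Sigma$ interchanges $N$ and $N^\perp$. In this case $J$ anti-commutes with
$\Sigma$ and with $i\Sigma J$, and $i\Sigma J$ is self-adjoint.

\stat{Lemma.}{triples}
\emph{Every admissible triple is connected with a normalized one by a path of
admissible triples. The path depends continuously on the triple and is constant
for normalized triples. The deformation of $\Sigma$ and $N$ does not depend on
$\tau$.}

\proof
Let $g_s=|\Sigma|^{-s/2}$ for $s\in[0,1]$. The triples
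$(g_s\Sigma g_s,\ g_s\tau g_s,\ g_s^{-1}N)$ are admissible, because $\rho$ is
replaced by $g_s^{-1}\rho g_s$. This path achieves $\Sigma^2=1$. From now on
only $\tau$ moves.

Let $L=\LL_-(\rho)$. For $v,w\in L$ the product
$\sco{\Sigma e^{-it\rho}v,e^{-it\rho}w}$ does not depend on $t$, since
$\Sigma\rho$ is self-adjoint, and tends to $0$ as $t\to+\infty$. So the form
$\sco{\Sigma v,w}$ vanishes on $L$, as it does on $N$. If $I$ is the involution
equal to $1$ on $N$ and to $-1$ on $L$, it follows that $\Sigma I=-I^*\Sigma$,
that is, $i\Sigma I$ is self-adjoint. Move $\tau$ along two straight segments,
\[
\tau\ \longrightarrow\ i\Sigma I\ \longrightarrow\ i\Sigma J .
\]
On the first one $\rho_s=(1-s)\rho+isI$ preserves $L$. It acts as
$(1-s)\rho-is$ on $L$ and as $(1-s)\rho+is$ on $V/L$. Hence it has no real
eigenvalues and $\LL_-(\rho_s)=L$. On the second one $\rho_s=i(1-s)I+isJ$ acts
as $i$ on $N$ and as $-i$ on $V/N$. Hence it has no real eigenvalues and
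$\LL_+(\rho_s)=N$. In both cases $N$ is a complement of $\LL_-(\rho_s)$. For a
normalized triple $g_s=1$ and $I=J$, so nothing moves.\eproof

\head{The framework.}
Let $X$ be a compact riemannian manifold with boundary $Y$ and interior
$X^\circ$, and let $E$ be a Hermitian bundle over $X$. Fix a collar
$Y\times[0,1)$ with the coordinate $t$ and the inward unit normal $\nu$. We
take the metric and $E$ to be products over the collar. (For the operators
below, a change of the metric amounts to a conjugation by a positive function.)
A \emph{cut-off} is a smooth function of $t$ with values in $[0,1]$, equal to
$1$ near $0$ and supported in some $[0,\delta)$. We regard it as a function on
$X$ and call it \emph{thin} if $\delta$ is small.

Let $BX$ and $SX$ be the bundles of unit balls and spheres in $TX=T^*X$, let
$BX_Y$ be the part of $BX$ over $Y$, and let $DX=SX\cup BX_Y$. The lifts of $E$
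to these spaces are also denoted by $E$.

All objects depend continuously on a point $z$ of a compact Hausdorff space
$Z$. In particular, $X$ with its collar and $E$ form a locally trivial family,
as in \cite{AS4} and \cite[Section 7]{I1}. We omit $z$ from the notation, and
inside $K$-groups $BX$, $DX$, etc.\ stand for the total spaces over $Z$. By
compactness, small constants can be chosen independent of $z$.

\head{Admissible pairs.}
Let $\sigma$ be a continuous self-adjoint automorphism of $E$ over $SX$, and
let $N$ be a subbundle of $E|Y$. The pair $(\sigma,N)$ is \emph{admissible} if
over $Y$
\[
\sigma(a\nu+\eta)=a\Sigma+\tau(\eta),\qquad a\in\mathbf R,\quad\eta\in TY,
\]
where $\Sigma N=N^\perp$, the map $\tau$ is positively homogeneous of degree
one, and the triples $(\Sigma,\tau(\eta),N)$ with $|\eta|=1$ are admissible. In
the language of \cite{I1}, $\sigma$ is an elliptic self-adjoint symbol of order
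one and $N$ is an elliptic self-adjoint bundle-like boundary condition. The
pair is \emph{normalized} if $\Sigma^2=1$ and $\tau(\eta)=i\Sigma J|\eta|$.

\stat{Lemma.}{pairs}
\emph{Every admissible pair is homotopic to a normalized one. Normalized pairs
homotopic through admissible pairs are homotopic through normalized pairs.}

\proof
Apply Lemma~\ref{triples} for all unit vectors $\eta$. To extend the
deformation inside $X$, take a cut-off $\psi$. The first part extends as
$g_{s\psi(t)}\,\sigma\,g_{s\psi(t)}$. If $\sigma$ now denotes its result and
$\tau_s$, $s\in[0,1]$, is the remaining part, then over the collar we use
\begin{equation}\label{extension}
\sigma_s=\sigma+\tau_{s\psi(t)}(\eta)-\tau_0(\eta).
\end{equation}
Over a point $(y,t)$ this differs from the invertible map
$a\Sigma+\tau_{s\psi(t)}(\eta)$ by $\sigma|_{(y,t)}-\sigma|_{(y,0)}$. Hence
$\sigma_s$ is invertible if $\psi$ is thin. This construction does not move
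normalized pairs. Applying it to a homotopy, viewed as a family over
$Z\times[0,1]$, proves the second claim.\eproof

\head{The topological index.}
For a normalized pair, extend $\sigma$ to a self-adjoint automorphism
$\bm\sigma$ over $DX$ by
\begin{equation}\label{ball}
\bm\sigma(a\nu+\eta)=a\Sigma+\sqrt{1-a^2}\;i\Sigma J\qquad\text{over }BX_Y .
\end{equation}
Let $E^+$ and $E^-$ be the positive and the negative spectral subbundles of
$\bm\sigma$, and let
\[
\varepsilon(\sigma,N)=\partial[E^+]\ \in\ K^1(BX,DX)=K^1_c(TX^\circ),
\]
where $\partial$ is the coboundary map. By Lemma~\ref{pairs} this class extends
uniquely to a homotopy invariant of admissible pairs. It is the class
$\varepsilon^+(\sigma,N)$ of \cite[Section 3]{I1}, which is also defined by
normalizing the pair and using (\ref{ball}). The \emph{topological index} is
\[
\ti(\sigma,N)=p_!\,\varepsilon(\sigma,N)\ \in\ K^1(Z).
\]
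Here $p_!$ is the direct image of Atiyah and Singer \cite{AS4}, defined by a
fiberwise embedding in a euclidean space, the Thom isomorphism, and the Bott
periodicity. It commutes with the extension by zero from open subsets, and with
external products by classes on an additional space of parameters.

\head{Loops.}
Let $S^1=\mathbf R/2\pi\mathbf Z$. For a bounded self-adjoint operator or a
self-adjoint bundle map $b$ define the loop
\[
\ell(b)(\theta)=
\begin{cases}
\cos\theta+ib\sin\theta,&0\leqslant\theta\leqslant\pi,\\
e^{i\theta},&\pi\leqslant\theta\leqslant2\pi .
\end{cases}
\]
If $b$ is invertible or Fredholm, then so are all values of $\ell(b)$. Let
$\omega\in K^{-1}(S^1)$ be the class of the automorphism $e^{i\theta}$. The map
$x\mapsto x\times\omega$ is the suspension isomorphism from $K^1(Z)$ onto the
kernel of $K^0(Z\times S^1)\to K^0(Z\times0)$. We write $d(\alpha)$ for the
difference element of a bundle isomorphism $\alpha$ given over a subspace.
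Signs are chosen so that $d(\alpha)=\partial[\alpha]$ for an automorphism
$\alpha$. This agrees with \cite[Section 4]{I1}.

\stat{Lemma.}{loop}
\emph{For a normalized pair,
$d(\ell(\bm\sigma))=\varepsilon(\sigma,N)\times\omega$ in
$K^0(BX\times S^1,DX\times S^1)$.}

\proof
Deform $\bm\sigma$ to $\sgn\bm\sigma=\bm\sigma|\bm\sigma|^{-1}$. On $E^+$ the
loop becomes $e^{i\theta}$. On $E^-$ it runs along the lower half-circle and
back, and is contractible. So $[\ell(\bm\sigma)]=[E^+]\times\omega$ in
$K^{-1}(DX\times S^1)$. Now apply $\partial$.\eproof

\section{The bounded transform of abstract operators}\label{abstract}

\head{The resolvent integral.}
Let $f(x)=x(1+x^2)^{-1/2}$ and $\kappa=(1+\lambda^2)^{1/2}$. Then
\[
f(x)=\frac1\pi\int_0^\infty\sum_\pm(x\pm i\kappa)^{-1}\,d\lambda ,
\]
and the partial integrals are bounded by $1$. Let $A$ and $A'$ be self-adjoint
operators, possibly in different Hilbert spaces. Let $\Phi$ be a bounded
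operator taking the domain of $A'$ into the domain of $A$, and let
$C=A\Phi-\Phi A'$. The spectral theorem and the resolvent identity give the
strongly convergent integral
\begin{equation}\label{integral}
f(A)\Phi-\Phi f(A')
=-\frac1\pi\int_0^\infty\sum_\pm
(A\pm i\kappa)^{-1}\,C\,(A'\pm i\kappa)^{-1}\,d\lambda .
\end{equation}
The sign $\equiv$ will denote equality modulo compact operators.

\stat{Lemma.}{compact}
\emph{If $A$ has compact resolvent and $C$ is bounded, then
$f(A)\Phi\equiv\Phi f(A')$.}

\proof
The integrand in (\ref{integral}) is compact and has norm at most
$2\|C\|/(1+\lambda^2)$.\eproof

\stat{Lemma.}{riesz}
\emph{Let $\DD$ be a Hilbert space continuously embedded in a Hilbert space
$H$. On the set of self-adjoint operators in $H$ with the domain $\DD$, the map
$A\mapsto f(A)$ is continuous from the norm of operators $\DD\to H$ to the norm
of operators $H\to H$.}

\proof
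Let $C=A-A'$, $\alpha=(1+A^2)^{1/2}$, $\beta=(1+A'^{\,2})^{1/2}$, and let
$\epsilon$ be the larger of $\|C\alpha^{-1}\|$ and $\|C\beta^{-1}\|$. As
$A'\to A$, the operators $(A'+i)^{-1}\colon H\to\DD$ stay bounded, and hence
$\epsilon\to0$. We claim that $\|f(A)-f(A')\|\leqslant\epsilon$.

Let $x$ and $y$ have bounded spectral supports for $A'$ and $A$ respectively.
The function $\sco{C\beta^{w-1}x,\alpha^{-\bar w}y}$ is holomorphic and bounded
in the strip $0\leqslant\operatorname{Re}w\leqslant1$. Since $C$ is symmetric,
on both edges its modulus is at most $\epsilon\|x\|\|y\|$. The three lines
theorem at $w=1/2$ and the density of such vectors in the graph norms give
\[
|\sco{Cx,y}|\leqslant\epsilon\,\|\beta^{1/2}x\|\,\|\alpha^{1/2}y\|
\qquad\text{for all }x,y\in\DD .
\]
By the spectral theorem
$\int_0^\infty\|\alpha^{1/2}(A\pm i\kappa)^{-1}y\|^2d\lambda=\frac\pi2\|y\|^2$,
and likewise for $\beta$ and $A'$. The claim follows from (\ref{integral}) with
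$\Phi=1$ and the Cauchy--Schwarz inequality.\eproof

\section{Boundary problems and the analytical index}\label{operators}

\head{The operators.}
H\"ormander's class \cite[Chapter 20]{H} consists of the operators
\[
P=\Sigma(t)D_t+T(t)+P^{\mathrm i},\qquad D_t=-i\,\partial/\partial t .
\]
Here $\Sigma(t)$ are endomorphisms of $E|Y$ and $T(t)$ are classical
pseudo-differential operators of order one on $Y$. Both are smooth in $t$ and
vanish for $t$ near $1$. The operator $P^{\mathrm i}$ is a classical
pseudo-differential operator of order one whose kernel has compact support in
$X^\circ\times X^\circ$. The symbol $\sigma$ of $P$ is the sum of the three
principal symbols, restricted to $SX$. The class is preserved by composition
with smooth bundle maps, and the commutator of $P$ with a cut-off is bounded in
$L^2$.

By a \emph{boundary problem} we mean a pair $(P,N)$ such that $P$ is in this
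class and is symmetric on sections supported in $X^\circ$, the subbundle $N$ is
smooth, and $(\sigma,N)$ is admissible. Integration by parts gives
\begin{equation}\label{green}
\sco{Pu,v}-\sco{u,Pv}=\sco{i\Sigma u,v}_Y
\qquad\text{for }u,v\in H^1(X,E).
\end{equation}
Let $\DD\subset H^1(X,E)$ be the space of sections with boundary values in $N$,
and let $A$ be the restriction of $P$ to $\DD$, an operator in $L^2(X,E)$.

In a family the metrics, the subbundle $N$, and the data
$\Sigma(t),T(t),P^{\mathrm i}$ are continuous in $z$, the pseudo-differential
operators in the sense of \cite{AS4}. In particular, in local trivializations
$\sigma$ is continuous and $P\colon H^1\to L^2$ is norm continuous. A
\emph{deformation} is a family over $Z\times[0,1]$.

\head{Two standard facts.}
The following results do not involve self-adjointness or parameters.

(H1) Suppose that $P$ is elliptic and $N$ satisfies the Shapiro--Lopatinskii
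condition. Let $\Gamma u$ be the $N^\perp$-component of $u|Y$. Then the image
of $P\oplus\Gamma\colon H^1(X,E)\to L^2(X,E)\oplus H^{1/2}(Y,N^\perp)$ is the
$L^2$-orthogonal complement of a finite-dimensional space of pairs of smooth
sections. See \cite[Theorem $20.1.8'$]{H}.

(H2) Let $\phi$ be a smooth function vanishing near $Y$. There are classical
pseudo-differential operators $Q_k$ of order one, with kernels compactly
supported in $X^\circ\times X^\circ$, which converge to $\phi P\phi$ in the
norm of operators $H^{s+1}\to H^s$ for every $s$, and whose symbols converge
uniformly to $\phi^2\sigma$. See \cite[Lemma 19.2.6 and Section 20.1]{H} and
\cite[Section 5]{AS1}. One obtains $Q_k$ by cutting off the full symbol of
$T(t)$ in narrow cones around the normal directions.

\stat{Lemma.}{sa}
\emph{The operator $A$ is self-adjoint and has compact resolvent. The operator
$F=f(A)$ satisfies $F^2\equiv1$ and is norm continuous in $z$ in local
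trivializations.}

\proof
By (\ref{green}) the operator $A$ is symmetric. By (H1) applied to $P\pm i$,
the image of $A\pm i$ is the orthogonal complement of a finite-dimensional
space of smooth sections. Let $v$ be one of them. Testing against sections
supported in $X^\circ$ gives $(P\mp i)v=0$. Then (\ref{green}) shows that $v|Y$
is orthogonal to $\Sigma N=N^\perp$. So $v\in\DD$, and $v=0$ because $A$ is
symmetric. Therefore $A\pm i\colon\DD\to L^2$ are isomorphisms and $A$ is
self-adjoint. The resolvent is compact by the Rellich theorem, and so is
$1-F^2=(1+A^2)^{-1}$.

For $z$ near a given $z_0$ choose smooth automorphisms of $E$, continuous in
$z$, which take the $L^2$-product and the subbundle $N$ at $z_0$ to those at
$z$. They act norm continuously in $H^1$ and $L^2$. After conjugating by them,
$\DD$ and $L^2$ do not depend on $z$, and Lemma~\ref{riesz} applies.\eproof

\head{The analytical index.}
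By Lemma~\ref{sa} the loop $\ell(F)$ is a locally norm continuous family of
Fredholm operators over $Z\times S^1$, equal to the identity over $Z\times0$.
Following Atiyah and Singer \cite{AS}, define $\ai(P,N)\in K^1(Z)$ by
\begin{equation}\label{aind}
\ind\ell(F)=\ai(P,N)\times\omega\ \in\ K^0(Z\times S^1).
\end{equation}
This index is invariant under deformations.

The definition used in \cite{I1} is that of \cite{I2}. It depends only on the
eigenspaces with small eigenvalues and on the signs of these eigenvalues, and
so gives the same result for $A$ and $F$. It agrees with the Atiyah--Singer
definition for \emph{strictly Fredholm} families, those for which the spectral
projections of suitable half-lines $[\epsilon,\infty)$ are locally norm
continuous \cite[Theorem 8.5]{I2}. The family $F$ has this property by
Lemma~\ref{sa}.

\head{The interior part of $F$.}
Let $M=X\cup_YX'$ be the double of $X$, and denote the double of $E$ also by
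$E$. We regard $L^2(X,E)$ as a summand of $L^2(M,E)$. Let $\overline\Psi$ be
the closure, in the $L^2$ operator norm, of the classical pseudo-differential
operators of order zero on $M$. The supremum norm of a principal symbol does
not exceed the norm of the operator. Hence every operator in $\overline\Psi$
has a continuous symbol on $SM$.

\stat{Lemma.}{interior}
\emph{Let $c$ be a smooth real function on $X$ vanishing near $Y$. For every
$z$ the operator $cFc$ belongs to $\overline\Psi$ and has the symbol
$c^2\sgn\sigma$.}

\proof
Choose $\delta$ so small that, with $U=X\smallsetminus(Y\times[0,\delta])$, the
function $c$ is supported in $U$ and the kernel of $P^{\mathrm i}$ in
$U\times U$. Let $1-\phi$ be a cut-off supported in $[0,\delta)$. Then
$Pu=\phi P\phi u$ for every $u$ supported in $U$. Take $Q_k$ from (H2). The
adjoints $Q_k^*$ also converge to $\phi P\phi$, so we may assume that $Q_k$ are
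formally self-adjoint. The operators
\[
A_k=A-\phi P\phi+Q_k
\]
are symmetric on $\DD$ and converge to $A$ in the norm of operators
$\DD\to L^2$. For large $k$ the maps $A_k\pm i\colon\DD\to L^2$ are invertible,
so $A_k$ is self-adjoint with compact resolvent. By Lemma~\ref{riesz},
$f(A_k)\to F$ in norm. Also, for large $k$ the symbol $q_k$ of $Q_k$ is
invertible over $U$.

Fix such a $k$. Let $\Phi_\pm$ be pseudo-differential operators of order zero
with kernels supported in $U\times U$ and with the symbols
$c\,(1\pm\sgn q_k)/2$. Let $\Lambda$ be a self-adjoint pseudo-differential
operator of order one on $M$ whose symbol is positive definite and equals
$|q_k|$ over the support of $c$. It is bounded below and has compact resolvent,
so $f(\Lambda)\equiv1$. The operators $\Phi_\pm$ take $H^1(M,E)$ into $\DD$,
and
\[
A_k\Phi_\pm-\Phi_\pm(\pm\Lambda)=Q_k\Phi_\pm\mp\Phi_\pm\Lambda
\]
is bounded, because its symbol of order one vanishes. By Lemma~\ref{compact},
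$f(A_k)\Phi_\pm\equiv\pm\Phi_\pm$. Since $\Phi_++\Phi_-\equiv c$, we get
$c\,f(A_k)\,c\equiv c\,(\Phi_+-\Phi_-)$. Compact operators belong to
$\overline\Psi$ and have zero symbol. Hence $c\,f(A_k)\,c$ belongs to
$\overline\Psi$ and has the symbol $c^2\sgn q_k$. Let $k\to\infty$.\eproof

\section{The index theorem}\label{theorem}

\head{Closed manifolds.}
We use the Atiyah--Singer theorem \cite[Theorem 3.1]{AS4} in the following
form. Let $M$ be a family of closed manifolds over a compact space. Let $R$ be
a locally norm continuous family of operators of the class $\overline\Psi$
between two bundles over $M$, with invertible symbol $r$. Then
\begin{equation}\label{as}
\ind R=p_!\,d(r),\qquad\text{where }d(r)\in K^0(BM,SM).
\end{equation}
The theorem is usually stated for continuous families of pseudo-differential
operators. A partition of unity on the space of parameters shows that $R$ is a
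uniform limit of such families, and neither side of (\ref{as}) changes under
small perturbations.

\head{The reflection.}
Extend $J$ over the collar independently of $t$. For a cut-off $\chi$ let
$\mu=\chi J$. This is a self-adjoint endomorphism of $E$ with $\mu^2=\chi^2$.
Since $JN=N$, it preserves $\DD$.

\stat{Lemma.}{odd}
\emph{Every boundary problem can be deformed to one for which $(\sigma,N)$ is
normalized and, for some cut-off $\chi$, we have $\sigma\mu+\mu\sigma=0$ and
the operator $P\mu+\mu P$ is bounded in $L^2$.}

\proof
First we repeat the proof of Lemma~\ref{pairs} with operators. The deformation
$(g_{s\psi(t)}Pg_{s\psi(t)},\,g_s^{-1}N)$ achieves $\Sigma^2=1$. Let $\tau_s$
be the remaining part of the path from Lemma~\ref{triples}. Take a large $m$
and a smooth partition of unity $a_0,\dots,a_m$ on $[0,1]$ such that $a_j(s)=0$
for $|s-j/m|\geqslant1/m$. For $0<j<m$ choose a continuous family $W_j$ of
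formally self-adjoint operators of order one on $Y$ with symbol close to
$\tau_{j/m}-\tau_0$. For $j=m$ choose one with exactly this symbol, which is
possible because $\tau_1=i\Sigma J|\eta|$ and $\tau_0$ is the symbol of $T(0)$.
Put
\[
P_s=P+\sum_{j=1}^m a_j\bigl(s\psi(t)\bigr)\,W_j .
\]
These operators are in H\"ormander's class and are formally self-adjoint, and
$P_0=P$. Their symbols are uniformly close to (\ref{extension}), with the same
$\Sigma$. So $(P_s,N)$ is a deformation of boundary problems, and the pair at
its end is normalized.

Suppose now that $(\sigma,N)$ is normalized. For a new cut-off $\psi$ let
\[
C=\tfrac12\bigl(\psi P\psi+(\psi J)P(\psi J)\bigr).
\]
The symbol $\psi^2(\sigma+J\sigma J)/2$ of $C$ vanishes over $Y$, and so is
uniformly small if $\psi$ is thin. Then $(P-sC,N)$, $s\in[0,1]$, is a
deformation which does not change the symbol over $Y$. Choose $\chi$ supported
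where $\psi=1$. There the symbol of $P-C$ is $(\sigma-J\sigma J)/2$, which
anti-commutes with $J$. Modulo bounded operators $P$ commutes with cut-offs,
and hence both $C\mu$ and $\mu C$ are equal to $(P\mu+\mu P)/2$. Therefore
$(P-C)\mu+\mu(P-C)$ is bounded.\eproof

\stat{Lemma.}{key}
\emph{Suppose that the conclusions of Lemma~\ref{odd} hold. For $s\in[0,1]$ let
\[
c_s=1-s\chi^2,\qquad F_s=c_sFc_s+s\mu,\qquad b_s=c_s^2\sgn\bm\sigma+s\mu .
\]
Then $F_s$ are self-adjoint Fredholm operators, and $b_s$ are self-adjoint
automorphisms of $E$ over $DX$.}

\proof
Lemma~\ref{compact} with $\Phi=\mu$ and $A'=-A$ gives $F\mu+\mu F\equiv0$.
Hence, modulo compact operators, $F$ commutes with $\mu^2=\chi^2$ and with
$c_s$. Since $F^2\equiv1$,
\[
F_s^2\equiv c_s^4+s^2\chi^2 .
\]
This function is positive everywhere on $X$, so $F_s$ is Fredholm. The symbol
$\bm\sigma$ anti-commutes with $\mu$ over $SX$ by Lemma~\ref{odd} and over
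$BX_Y$ by (\ref{ball}). Hence also $b_s^2=c_s^4+s^2\chi^2$.\eproof

\stat{Theorem.}{main}
\emph{For every family of boundary problems $(P,N)$ over a compact space $Z$,
\[
\ai(P,N)=\ti(\sigma,N)\qquad\text{in }K^1(Z).
\]}

\proof
Both sides are invariant under deformations, so we may assume the conclusions
of Lemma~\ref{odd}. Let $c=1-\chi^2$, a function vanishing near $Y$. The
homotopies of Lemma~\ref{key} end at
\[
G=cFc+\mu\qquad\text{and}\qquad b=c^2\sgn\bm\sigma+\mu .
\]
By (\ref{aind}) and Lemma~\ref{loop},
\begin{equation}\label{two}
\ind\ell(G)=\ai(P,N)\times\omega,\qquad
d(\ell(b))=\varepsilon(\sigma,N)\times\omega .
\end{equation}

Now take $Z\times S^1$ as the space of parameters. Define a bundle $E'$ over
$M=X\cup_YX'$ by taking $E$ over both halves and identifying, over $Y$, a
vector $e\in E|X'$ with $\ell(J)e\in E|X$. Near $Y$ we have $\mu=J$. So the
maps $\ell(\mu)$ over $X$ and $1$ over $X'$ form a smooth bundle map
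$h\colon E\to E'$. Let
\[
R=\ell(G)\oplus1\colon\ L^2(M,E)\longrightarrow L^2(M,E').
\]
Clearly $\ind R=\ind\ell(G)$. At the same time
\[
R=h+i\max(\sin\theta,0)\,cFc .
\]
By Lemmas~\ref{sa} and~\ref{interior}, $R$ is a locally norm continuous family
of the class $\overline\Psi$. Its symbol $r$ is $\ell(b)$ over $SX$ and $1$
over $SX'$, and hence is invertible.

The identity extends $r$ over the whole of $BX'$. Over $BX_Y$, viewed from the
side of $X$, this extension is $\ell(J)=\ell(b)$. Therefore $d(r)$ is the
extension by zero of $d(\ell(b))$ from $TX^\circ$ to $TM$. Now (\ref{as}) and
(\ref{two}) give
\[
\ai(P,N)\times\omega=\ind R=p_!\,d(r)
=p_!\bigl(\varepsilon(\sigma,N)\times\omega\bigr)=\ti(\sigma,N)\times\omega .
\]
The multiplication by $\omega$ is injective, and the theorem follows.\eproof

\head{Remark.}
To extend the self-adjoint operator $G$ over $X'$ by a self-adjoint bundle
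automorphism one would have to extend the positive subbundle $N$ of $J$. This
is the condition which appears in the first step of the original proof. For the
loop $\ell(G)$ the source and the target bundles need not be the same, and
$\ell(J)$ is absorbed into the target. This is why no condition on $N$ arises.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{MSS}

\bibitem[AB]{AB} M.~F. Atiyah, R.~Bott, The index problem for manifolds with
boundary, \emph{Differential Analysis (Bombay, 1964)}, Oxford University Press,
1964, 175--186.

\bibitem[APS]{APS} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer, Spectral asymmetry
and Riemannian geometry. III, \emph{Math. Proc. Cambridge Philos. Soc.} 79
(1976), 71--99.

\bibitem[AS]{AS} M.~F. Atiyah, I.~M. Singer, Index theory for skew-adjoint
Fredholm operators, \emph{Publ. Math. IH\'ES} 37 (1969), 5--26.

\bibitem[AS1]{AS1} M.~F. Atiyah, I.~M. Singer, The index of elliptic operators:
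I, \emph{Ann. of Math.} 87 (1968), 484--530.

\bibitem[AS4]{AS4} M.~F. Atiyah, I.~M. Singer, The index of elliptic operators:
IV, \emph{Ann. of Math.} 93 (1971), 119--138.

\bibitem[BJ]{BJ} S.~Baaj, P.~Julg, Th\'eorie bivariante de Kasparov et
op\'erateurs non born\'es dans les $C^*$-modules hilbertiens, \emph{C. R. Acad.
Sci. Paris} 296 (1983), 875--878.

\bibitem[BDT]{BDT} P.~Baum, R.~G. Douglas, M.~E. Taylor, Cycles and relative
cycles in analytic $K$-homology, \emph{J. Differential Geom.} 30 (1989),
761--804.

\bibitem[BM]{BM} L.~Boutet de Monvel, Boundary problems for pseudo-differential
operators, \emph{Acta Math.} 126 (1971), 11--51.

\bibitem[C]{C} D.~Cibotaru, Localization formulae in odd $K$-theory,
arXiv:0901.2563.

\bibitem[EL]{EL} A.~Engel, M.~Lyko, Regular boundary conditions and analytic
$K$-homology, arXiv:2610.02899.

\bibitem[GL]{GL} A.~Gorokhovsky, M.~Lesch, On the spectral flow for Dirac
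operators with local boundary conditions, \emph{Int. Math. Res. Not.} (2015),
8036--8051.

\bibitem[H]{H} L.~H\"ormander, \emph{The analysis of linear partial
differential operators III}, Springer, 1985.

\bibitem[I1]{I1} N.~V. Ivanov, The index of self-adjoint Shapiro-Lopatinskii
boundary problems of order one, arXiv:2207.09574.

\bibitem[I2]{I2} N.~V. Ivanov, Topological categories related to Fredholm
operators: II. The analytical index, arXiv:2111.15081.

\bibitem[I3]{I3} N.~V. Ivanov, Boundary triplets and the index of families of
self-adjoint elliptic boundary problems, arXiv:2306.15132.

\bibitem[L]{L} M.~Lesch, The uniqueness of the spectral flow on spaces of
unbounded self-adjoint Fredholm operators, \emph{Contemp. Math.} 366 (2005),
193--224.

\bibitem[MSS]{MSS} S.~T. Melo, T.~Schick, E.~Schrohe, Families index for Boutet
de Monvel operators, arXiv:1203.0482.

\bibitem[P]{P} M.~Prokhorova, Self-adjoint local boundary problems on compact
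surfaces. II. Family index, arXiv:1809.04353.

\end{thebibliography}
\end{document}
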